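\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\X}{\mathsf{X}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\up}[1]{\lceil #1\rceil}

\begin{document}

\title{Geometric and Polynomial Convergence of Data Augmentation for
Bayesian Multivariate Linear Regression with Arbitrary Scale Mixture Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multivariate regression with normal scale mixture errors and a default
improper prior is usually fitted by data augmentation (DA). Hobert,
Jung, Khare and Qin proved that the DA Markov chain is geometrically
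ergodic if the error density is bounded and the mixing density
vanishes quickly enough at the origin. We drop both assumptions and
give a necessary and sufficient condition for geometric ergodicity
that is valid for every mixing distribution. It compares two indices
of the error density, one for its tail and one for its pole, with two
explicit functions of the ranks of submatrices of the data. Under the
independence Jeffreys prior, and for almost every response, it says
that the logarithm of the length of the error has a positive
isoperimetric constant. This covers multivariate Laplace, variance
gamma, horseshoe and Student's $t$ errors with all parameter values.
When an index equals its threshold and the error density has a
logarithmic correction, we determine when the posterior is proper and
find the exact polynomial order of the total variation distance to
stationarity. Corresponding results are given for the Haar PX-DA
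algorithm.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider the regression model
\[
Y_i=\beta^Tx_i+\Sigma^{1/2}\varepsilon_i,\qquad i\in[n]=\{1,\dots,n\},
\]
with responses in $\mathbb{R}^d$, known covariates $x_i\in\mathbb{R}^p$,
and unknown $\theta=(\beta,\Sigma)$. Here $\beta$ is $p\times d$ and
$\Sigma$ is positive definite. The errors are independent, and each is
$\mathrm{N}_d(0,u^{-1}I)$ given a precision $u$ drawn from a
\textit{mixing distribution} $H$. We allow $H$ to be any probability
measure on $(0,\infty)$, and write $h$ for its density when it has
one. Put
\[
G(du)=u^{d/2}H(du),\qquad L(s)=\int_0^\infty e^{-su/2}\,G(du),
\]
so that the error density is $(2\pi)^{-d/2}L(\varepsilon^T\varepsilon)$.
The function $L$ is finite, continuous and decreasing on $(0,\infty)$.
The requirement $L(0)<\infty$, which says that the error density is
bounded, is known as \textit{condition $\mathcal{M}$}. We do not assume it.

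The prior density is $|\Sigma|^{-a}$; the independence Jeffreys prior
has $a=(d+1)/2$. Let $X$ and $y$ be the matrices with rows $x_i^T$ and
$y_i^T$, let $\Lambda=(X:y)$, and set $\eta=n-p+2a-d-1$. As in
\citet{hjkq}, we always assume the two conditions
\[
\rk\Lambda=p+d\qquad\mbox{and}\qquad\eta>d-1,
\]
which are necessary for posterior propriety. We also assume that
$\Lambda$ has no zero row. Nothing is lost by this: a zero row makes
the likelihood identically infinite if $\mathcal{M}$ fails, and
otherwise deleting it and adding $1/2$ to $a$ changes neither the
posterior nor the chain below.

Write $r_i=r_i(\theta)=(y_i-\beta^Tx_i)^T\Sigma^{-1}(y_i-\beta^Tx_i)$.
For $z\in(0,\infty)^n$, let $D_z=\mathrm{diag}(z)$,
$\Omega=(X^TD_zX)^{-1}$, $\hat\beta=\Omega X^TD_zy$ and
$\Psi=(y-X\hat\beta)^TD_z(y-X\hat\beta)$. The data augmentation (DA)
algorithm \citep{liu} moves from $\theta_m=\theta$ to $\theta_{m+1}$ as
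follows.

\medskip\hrule\medskip
\noindent One iteration of the DA algorithm:
\begin{enumerate}
\item Draw $z_1,\dots,z_n$ independently, $z_i$ from $e^{-r_iu/2}G(du)/L(r_i)$.
\item Draw $\Sigma_{m+1}$ from the inverse Wishart density proportional to
$|\Sigma|^{-(\eta+d+1)/2}e^{-\mathrm{tr}(\Psi\Sigma^{-1})/2}$.
\item Draw $\beta_{m+1}$ from the matrix normal distribution
$\mathrm{N}_{p,d}(\hat\beta,\Omega,\Sigma_{m+1})$.
\end{enumerate}
\hrule\medskip

Let $\X_0=\{\theta:r_i>0\mbox{ for all }i\}$, a set whose complement is
Lebesgue null. The state space $\X$ of the chain $\Phi=\{\theta_m\}_{m\ge0}$
is the set on which the likelihood is finite. This is the whole
parameter space under $\mathcal{M}$, and $\X_0$ otherwise. If the
posterior $\pi$ is proper, define
\[
d_m(\theta)=\sup_B\big|\Pr(\theta_m\in B\mid\theta_0=\theta)-\pi(B)\big|.
\]
We call $\Phi$ \textit{geometrically ergodic} if $\pi$ is proper and
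there is a $\lambda<1$ such that $d_m(\theta)=O(\lambda^m)$ for each
$\theta\in\X$.

Theorem 1 of \citet{hjkq} gives geometric ergodicity when $\mathcal{M}$
holds and $h$ is zero near the origin, or faster than polynomial there,
or asymptotic to a multiple of $u^{c_0}$ with $c_0>\eta/2$. Condition
$\mathcal{M}$ rules out multivariate Laplace errors in every dimension
$d\ge2$. For Student's $t$ errors, the condition on $c_0$ requires
degrees of freedom comparable to $n$. Our first result replaces these
hypotheses by an exact criterion.

The mixing distribution enters the criterion through the indices
\begin{align*}
\alpha&=\sup\Big\{\tau:\ \sup_{1\le s\le s'}\Big(\frac{s'}{s}\Big)^{\tau}\frac{L(s')}{L(s)}<\infty\Big\},&
\gamma&=\inf\Big\{\tau:\ \sup_{0<s'\le s\le1}\Big(\frac{s'}{s}\Big)^{\tau}\frac{L(s')}{L(s)}<\infty\Big\}.
\end{align*}
Up to sign these are Matuszewska indices \citep[Chapter 2]{bgt}, and
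they exist in $[0,\infty]$ for every $H$. Write $\asymp$ when a ratio
is bounded away from zero and infinity. If $L(s)\asymp s^{-\tau}$ at
infinity then $\alpha=\tau$, and if $L(s)\asymp s^{-\tau}$ at zero then
$\gamma=\tau$.

The data and the prior enter through ranks. For $S\subseteq[n]$, let
$X_S$ and $\Lambda_S$ consist of the rows indexed by $S$, and set
\[
\rho(S)=\frac d2\rk X_S+\frac\eta2\big(\rk\Lambda_S-\rk X_S\big),\qquad
\rho^*(S)=\rho([n])-\rho([n]\setminus S),
\]
\[
\alpha_*=\max_{S\ne\emptyset}\frac{\rho^*(S)}{|S|},\qquad
\gamma_*=\min_{S\ne\emptyset}\frac{\rho(S)}{|S|}.
\]
Since no row is zero, $\gamma_*>0$, and taking $S=[n]$ gives
$\gamma_*\le\alpha_*$.

\begin{theorem}
\label{thm:main}
Let $H$ be any mixing distribution. The posterior is proper and the DA
chain is geometrically ergodic if and only if
\[
\alpha>\alpha_*\qquad\mbox{and}\qquad\gamma<\gamma_*.
\]
\end{theorem}

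The inequality $\gamma<\gamma_*$ is the sharp replacement for
$\mathcal{M}$, which forces $\gamma=0$. Section~\ref{sec:ex} shows that
Theorem~\ref{thm:main} contains the theorem of \citet{hjkq}. In the
most common setting the data disappear from the criterion.

\begin{corollary}
\label{cor:generic}
Let $a=(d+1)/2$, and suppose that
\begin{equation}
\label{eq:generic}
\rk\Lambda_S=\min\{|S|,\ \rk X_S+d\}\quad\mbox{for all }S\subseteq[n],
\end{equation}
as is true for Lebesgue almost every $y$. Then $\alpha_*=\gamma_*=d/2$.
If $f_H$ and $F_H$ are the density and distribution function of
$\log(\varepsilon_1^T\varepsilon_1)$, then the DA chain is
geometrically ergodic if and only if
\[
\inf_{x\in\mathbb{R}}\ \frac{f_H(x)}{\min\{F_H(x),\,1-F_H(x)\}}>0.
\]
\end{corollary}

This infimum is the isoperimetric constant of $F_H$ \citep{bh97}. It is
positive for every member of each parametric family of mixing densities
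considered by \citet{hjkq}. In particular, the condition $c_0>\eta/2$,
whose necessity they left open, is not necessary.

The posterior can be proper when the criterion fails. This happens for
the log-regularly varying error densities that are used to obtain full
robustness to outliers \citep{gdb,his}. Our second result gives the
exact order of convergence in such cases. We speak of the \textit{lower
end} (sign $-$, small precisions) and the \textit{upper end} (sign $+$,
large precisions) of $H$. The lower end is \textit{strict} if
$\alpha>\alpha_*$, and the upper end is strict if $\gamma<\gamma_*$.
They are \textit{logarithmic} if, respectively,
\[
L(s)\asymp s^{-\alpha_*}(\log s)^{-b_-}\ \ (s\to\infty),\qquad
L(s)\asymp s^{-\gamma_*}\big(\log(1/s)\big)^{-b_+}\ \ (s\to0),
\]
for a real number $b_-$ or $b_+$. Define the nonnegative set functions
\[
\delta_-(S)=\alpha_*|S|-\rho^*(S),\qquad\delta_+(S)=\rho(S)-\gamma_*|S|.
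\]
A nonempty $S$ is \textit{critical} for the end $\sigma$ if
$\delta_\sigma(S)=0$. Each end has a critical set. To a sequence
$S_1\subsetneq\dots\subsetneq S_k$ of sets that are critical for the same
logarithmic end $\sigma$, attach the values $b_\sigma|S_i|-i$,
$1\le i\le k$. Let $\kappa$ be the least value attached to any such
sequence, and let $\kappa'+1$ be the greatest number of times that
$\kappa$ occurs within one sequence.

\begin{theorem}
\label{thm:poly}
Suppose that one end of $H$ is logarithmic and the other is logarithmic
or strict. Then the posterior is proper if and only if $\kappa>0$. In
that case, for every $\theta\in\X_0$,
\[
d_m(\theta)\asymp m^{-\kappa/2}(\log m)^{\kappa'}\qquad(m\to\infty).
\]
\end{theorem}

For example, take the independence Jeffreys prior, data in general
position, $n>p+d$ and $b>1$. If $h(u)\asymp u^{-1}|\log u|^{-b}$ at the
origin, the order is $m^{-\{b(n-p)-1\}/2}$. The same behavior at
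infinity gives $m^{-(b-1)/2}$, however large $n$ is. (In each case the
other end is taken to be strict.)

The earlier results for this chain that we know of all work under
$\mathcal{M}$ and give only sufficient conditions for geometric
ergodicity. \citet{rh} treated gamma mixing densities, and \citet{jh}
and \citet{qh} obtained the trace-class property for mixing densities
that vanish rapidly at the origin. \citet{lqj} extended the theorem of
\citet{hjkq} to incomplete data. The closest improvement is due to
\citet{ham24}, who relaxed the bound on the degrees of freedom for
Student's $t$ errors to one that depends on the data. \citet{ham26}
proved trace-class results for collapsed and parameter-expanded samplers
with $t$ errors. Under proper priors, \citet{ham24} and \citet{dh}
established uniform ergodicity, again assuming $\mathcal{M}$.

When $H$ has a density, the Haar PX-DA algorithm \citep{rh,hjkq} inserts
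a step after step 1. It replaces $z$ by $vz$, where $v>0$ has density
proportional to $v^{n-1+(d+1-2a)d/2}\prod_ih(vz_i)$.

\begin{corollary}
\label{cor:haar}
Start the Haar PX-DA chain at any point of $\X_0$. If $\alpha>\alpha_*$
and $\gamma<\gamma_*$, it converges at a geometric rate. Under the
hypotheses of Theorem~\ref{thm:poly} with $\kappa>0$, its total
variation distance to $\pi$ is $O(m^{-\kappa/2}(\log m)^{\kappa'})$.
This order is exact if each logarithmic end has a critical set other
than $[n]$.
\end{corollary}

Section~\ref{sec:latent} describes the joint law of the parameters and
the latent precisions. Section~\ref{sec:hardy} proves the two
inequalities that we use in place of drift and minorization.
Sections~\ref{sec:proof} and~\ref{sec:poly} prove the theorems and
Corollary~\ref{cor:haar}. Section~\ref{sec:ex} proves
Corollary~\ref{cor:generic} and works out examples. The Appendix deals
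with starting points outside $\X_0$.

\section{The latent variables and the Markov operator}
\label{sec:latent}

Throughout, $C$ and $c$ are positive constants that may depend on the
data, $a$ and $H$, and may change from line to line. We make no attempt
to evaluate them. On $\mathbb{R}^n$, $\|\cdot\|$ is the maximum norm,
$\up{\cdot}$ acts coordinatewise, and $1_S$ is the indicator vector of
$S$. We use the logarithmic coordinates
\[
w_i=\log z_i,\qquad t_i=-\log r_i.
\]

Let $\mu(d\theta)=|\Sigma|^{-n/2-a}d\beta\,d\Sigma$ and
\[
\Pi(d\theta,dz)=e^{-r\cdot z/2}\,\mu(d\theta)\prod_iG(dz_i),\qquad
N(z)=\int e^{-r\cdot z/2}\mu(d\theta).
\]
The $\theta$-marginal of $\Pi$ is the unnormalized posterior
$\prod_iL(r_i)\,\mu(d\theta)$, and the $z$-marginal is
$N(z)\prod_iG(dz_i)$. When the posterior is proper, we rescale $\mu$ so
that $\Pi$ is a probability measure, denote both marginals by $\pi$, and
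write $\E$ for expectation under $\Pi$. Step 1 of the algorithm draws
from $\pi(dz|\theta)$. Steps 2 and 3 draw from
$\pi(d\theta|z)=e^{-r\cdot z/2}\mu(d\theta)/N(z)$, which is defined for
every $z\in(0,\infty)^n$, even outside the support of $H^n$.

Given $w$, order the indices so that $w_{i_1}\ge\dots\ge w_{i_n}$, put
$U_j=\{i_1,\dots,i_j\}$, and let
\[
\hat\rho(w)=\sum_{j=1}^nw_{i_j}\{\rho(U_j)-\rho(U_{j-1})\}.
\]
This is the extension of $\rho$ introduced by \citet{lov}. It is
continuous and is linear on each cone of similarly ordered vectors, so
it is Lipschitz. Let $\varphi(x)=\alpha_*x$ for $x\le0$ and
$\varphi(x)=\gamma_*x$ for $x\ge0$. Writing
$w_i=\int_0^\infty(1\{w_i>x\}-1\{w_i<-x\})\,dx$ gives
\begin{equation}
\label{eq:Delta}
\Delta(w):=\hat\rho(w)-\sum_i\varphi(w_i)
=\int_0^\infty\big[\delta_-(\{i:w_i<-x\})+\delta_+(\{i:w_i>x\})\big]dx\ \ge\ 0.
\end{equation}
Put $\rho_0=\rho([n])$. The next lemma uses the device of ordering the
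precisions, which appears in the propriety arguments of \citet{fs99,fs00}.

\begin{lemma}
\label{lem:N}
We have $N(z)\asymp e^{-\hat\rho(w)}$ on $(0,\infty)^n$. The function $N$
is nonincreasing in each coordinate, and $N(sz)=s^{-\rho_0}N(z)$. Under
$\pi(\cdot|z)$, the variable $r\cdot z$ is $\chi^2$ with $2\rho_0$
degrees of freedom.
\end{lemma}

\begin{proof}
Integrating out $\beta$ and then $\Sigma$ gives
\[
N(z)=C|X^TD_zX|^{-d/2}|\Psi|^{-\eta/2}
=C|X^TD_zX|^{(\eta-d)/2}|\Lambda^TD_z\Lambda|^{-\eta/2}.
\]
Let $A$ be $X$ or $\Lambda$. By the Cauchy--Binet formula,
$|A^TD_zA|\asymp\max_B\prod_{i\in B}z_i$, where $B$ runs over the row
bases of $A$. A basis of maximum weight is found greedily, so this
maximum is $\exp\{\sum_jw_{i_j}(\rk A_{U_j}-\rk A_{U_{j-1}})\}$. This
proves the first claim. Monotonicity follows from the definition of
$N$, and homogeneity from the display. Finally, the conditional mean of
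$e^{-s\,r\cdot z/2}$ is $N((1+s)z)/N(z)=(1+s)^{-\rho_0}$.
\end{proof}

For the rest of this section and the next, suppose that the posterior
is proper. For $f\in L^2(\pi)$, a function of $\theta$, write
\[
F(z)=\E[f|z],\qquad V(z)=\Var(f|z),\qquad\Dir(f)=\E V=\E f^2-\E F^2.
\]
The Markov operator of $\Phi$ is $Kf=\E[F|\theta]$. It is self-adjoint
and positive, and $\Dir(f)=\langle f,(I-K)f\rangle$. Also,
$\Dir(f)\le\E(f(\theta)-g(z))^2$ for every function $g$.

The density of $\pi(dz|\theta)$ with respect to $\pi(dz)$ is
\begin{equation}
\label{eq:density}
\frac{e^{-r\cdot z/2}}{N(z)\prod_iL(r_i)}\le
\frac{C\|z\|^{\rho_0}e^{-r\cdot z/2}}{\prod_iL(r_i)}.
\end{equation}
For $\theta\in\X_0$ this is bounded in $z$, say by $M(\theta)$. If
$\theta_0=\theta$, the density of $\theta_1$ with respect to $\pi$ is
then also at most $M(\theta)$.

\begin{lemma}
\label{lem:gap}
The chain $\Phi$ is geometrically ergodic if and only if there is a
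$C_P<\infty$ such that
\begin{equation}
\label{eq:poincare}
\Var f\le C_P\,\Dir(f)\quad\mbox{for all }f\in L^2(\pi).
\end{equation}
\end{lemma}

\begin{proof}
By positivity, \eqref{eq:poincare} says that the norm $\lambda$ of $K$
on mean-zero functions is less than one. This holds for every
geometrically ergodic reversible chain \citep{rr,rt}. Conversely, if
$\lambda<1$, then $d_m(\theta)\le M(\theta)\lambda^{m-1}$ on $\X_0$. The
set $\X\setminus\X_0$ is treated in the Appendix.
\end{proof}

\section{Local and tail inequalities for $\Phi$}
\label{sec:hardy}

We first control $F$ on bounded regions of $w$.

\begin{lemma}
\label{lem:local}
If $\|w-w'\|\le D$, then
$(F(z)-F(z'))^2\le2(1+e^D)^{\rho_0}\{V(z)+V(z')\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:N}, the density of $\pi(\cdot|z+z')$ with respect to
either $\pi(\cdot|z)$ or $\pi(\cdot|z')$ is at most $(1+e^D)^{\rho_0}$.
Integrate $(F(z)-F(z'))^2\le2(f-F(z))^2+2(f-F(z'))^2$ against
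$\pi(\cdot|z+z')$.
\end{proof}

To control the tails, we move an extreme group of precisions toward the
others and draw $\theta$ given the modified vector. The resulting
measure on $\theta$ is bounded by a small multiple of the posterior.
This comparison involves only $L$, so no regularity of $H$ is needed.

\begin{proposition}
\label{prop:hardy}
Let $\epsilon>0$.
\begin{enumerate}
\item[(a)] If $\alpha>\alpha_*$, there are $R$ and $C$ such that, for all
$f\in L^2(\pi)$,
\[
\E\big[F^2;\ \min_iw_i<-R\big]\le\epsilon\,\E f^2+C\,\Dir(f).
\]
\item[(b)] If $\gamma<\gamma_*$, the same is true with the event $\{\max_iw_i>R\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D>0$, and let $\tilde z$ satisfy $\|\tilde w-w\|\le D$. Let $\chi_0$
be the median of $\chi^2_{2\rho_0}$. The event
$\{r\cdot\tilde z\le\chi_0\}$ has probability $1/2$ under
$\pi(\cdot|\tilde z)$. On it, the density of $\pi(\cdot|\tilde z)$ with
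respect to $\pi(\cdot|z)$ is at most
\[
e^{r\cdot z/2}N(z)/N(\tilde z)\le\exp(e^D\chi_0/2+D\rho_0)=:C_D.
\]
Integrating $F(z)^2\le2f^2+2(f-F(z))^2$ over this event gives
\begin{equation}
\label{eq:shift}
F(z)^2\le4\int f^2\,\pi(d\theta|\tilde z)+4C_DV(z).
\end{equation}

(a) Fix $\tau\in(\alpha_*,\alpha)$. There is a $C_1\ge1$, not depending
on $D$, such that for all sufficiently large $R_0=R_0(D)$,
\begin{equation}
\label{eq:small}
\int_{u<e^{-R_0}}\exp(-e^Dsu/2)\,G(du)\le C_1e^{-\tau D}L(s)\quad\mbox{for all }s>0.
\end{equation}
For $s\ge1$ this follows from the definition of $\alpha$. For $s<1$ it
suffices that $G((0,e^{-R_0}))\le e^{-\tau D}L(1)$.

For nonempty $S$, let $A_S$ be the set of $z$ such that $w_i<-R_0$ for
all $i\in S$, and $w_j\ge w_i+D$ for all $i\in S$ and $j\notin S$. These
sets cover $\{\min_iw_i<-R_0-nD\}$. To see this, list the coordinates in
increasing order and let $S$ end at the first gap of length at least
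$D$, with $S=[n]$ if there is none.

On $A_S$, put $\tilde w=w+D1_S$. The vectors $w$ and $\tilde w$ have a
common ordering in which $S$ is at the bottom, so
$\hat\rho(\tilde w)-\hat\rho(w)=D\rho^*(S)\le D\alpha_*|S|$.
Lemma~\ref{lem:N} gives $N(z)/N(\tilde z)\le C_2e^{D\alpha_*|S|}$ with
$C_2$ independent of $D$. By \eqref{eq:small},
\begin{align*}
\int_{A_S}\pi(d\theta|\tilde z)\,\pi(dz)
&=\mu(d\theta)\int_{A_S}e^{-r\cdot\tilde z/2}\frac{N(z)}{N(\tilde z)}\prod_iG(dz_i)\\
&\le C_2C_1^ne^{-(\tau-\alpha_*)D|S|}\,\pi(d\theta).
\end{align*}
Integrate \eqref{eq:shift} over $A_S$ and sum over $S$. This yields
\[
\E\big[F^2;\ \min_iw_i<-R_0-nD\big]\le
2^{n+2}\big\{C_2C_1^ne^{-(\tau-\alpha_*)D}\,\E f^2+C_D\Dir(f)\big\},
\]
and it remains to take $D$ large.

(b) Fix $\tau\in(\gamma,\gamma_*)$. The analogue of \eqref{eq:small} is
\[
\int_{u>e^{R_0}}\exp(-e^{-D}su/2)\,G(du)\le C_1e^{\tau D}L(s)\quad\mbox{for all }s>0.
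\]
For $s\le1$ it follows from the definition of $\gamma$. For $s>1$, choose
$u_0$ with $G((0,u_0])>0$, so that $L(s)\ge e^{-su_0/2}G((0,u_0])$. If
$e^{R_0-D}\ge2u_0$, the left side divided by $L(s)$ is at most
$\int_{u>e^{R_0}}\exp(-e^{-D}u/4)\,G(du)/G((0,u_0])$, which tends to zero
as $R_0\to\infty$.

Now let $A_S$ require $w_i>R_0$ and $w_j\le w_i-D$ for $i\in S$ and
$j\notin S$, and put $\tilde w=w-D1_S$. Then
$\hat\rho(\tilde w)-\hat\rho(w)=-D\rho(S)\le-D\gamma_*|S|$. The rest of
the argument is that of (a), with $\gamma_*-\tau$ in place of
$\tau-\alpha_*$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Define
\[
\ell(x)=L(e^{-x}),\qquad q(x)=\log\ell(x)-\varphi(x),\qquad G_k=G((e^{k-1},e^k]).
\]
The function $\ell$ is increasing, the slopes of $\varphi$ lie in
$[\gamma_*,\alpha_*]$, and
\begin{equation}
\label{eq:Gbound}
G((0,e^x])\le e^{1/2}\ell(x)=e^{1/2+\varphi(x)+q(x)}.
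\end{equation}

\subsection{Sufficiency}

Suppose that $\alpha>\alpha_*$ and $\gamma<\gamma_*$. Then
$q(x)\le C-c|x|$. By Lemma~\ref{lem:N}, \eqref{eq:Delta} and
\eqref{eq:Gbound},
\[
\Pi(\up w=k)\le Ce^{-\hat\rho(k)}\prod_iG_{k_i}\le C\prod_ie^{q(k_i)},\qquad k\in\mathbb{Z}^n.
\]
This is summable, so the posterior is proper.

Apply both parts of Proposition~\ref{prop:hardy} with $\epsilon=1/4$, and
enlarge $R$ so that $Q=\{\|w\|\le R\}$ has positive probability.
Subtract a constant from $f$ so that $\E[F;Q]=0$. Averaging
Lemma~\ref{lem:local} over $Q\times Q$ gives $\E[F^2;Q]\le C\Dir(f)$. Hence
\[
\E f^2=\Dir(f)+\E F^2\le\tfrac12\E f^2+C\Dir(f).
\]
This proves \eqref{eq:poincare}, and Lemma~\ref{lem:gap} applies.

\subsection{Scales at which the criterion fails}

\begin{lemma}
\label{lem:peak}
If the posterior is proper, then $q$ is bounded above. If also
$\alpha\le\alpha_*$, then for every $R>0$ there are negative $x$ of
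arbitrarily large modulus such that
\begin{equation}
\label{eq:peak}
q(x')\le q(x)+1\quad\mbox{whenever }|x'-x|\le R.
\end{equation}
If $\gamma\ge\gamma_*$, the same holds with positive $x$.
\end{lemma}

\begin{proof}
Fix $k_0$ with $G_{k_0}>0$. Given an integer $k$, let $S$ be critical for
the end with the sign of $k$, so that $\hat\rho(k1_S)=|S|\varphi(k)$.
Consider the event that $\up{w_i}=k$ for $i\in S$ and $\up{w_i}=k_0$
otherwise. Its probability is at least $c(e^{-\varphi(k)}G_k)^{|S|}$, so
$G_k\le Ce^{\varphi(k)}$. The bounds on the slopes of $\varphi$ give
\begin{equation}
\label{eq:kernel}
e^{\varphi(k)-\varphi(x)}\exp(-e^{k-x-1}/2)\le Ce^{-\gamma_*|k-x|}.
\end{equation}
Therefore $\ell(x)\le\sum_kG_k\exp(-e^{k-x-1}/2)\le Ce^{\varphi(x)}$, which
is the first claim.

Suppose that, for some $R$ and $x_0>0$, \eqref{eq:peak} fails at every
$x\le-x_0$. From each such point we can take a step of length at most
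$R$ that raises $q$ by more than one. Let $x\le x''\le-x_0$, and take
such steps starting from $x$. Since $q$ is bounded above, the walk
eventually passes $x''$. It therefore visits some
$x^\circ\in[x''-R,x'']$, after at least $|x-x''|/R-1$ steps. Since $\ell$
is increasing, $q(x'')\ge q(x^\circ)-\alpha_*R$. Thus
\[
q(x)\le q(x'')-|x-x''|/R+1+\alpha_*R,
\]
which implies $\alpha\ge\alpha_*+1/R$. If instead \eqref{eq:peak} fails
at every $x\ge x_0$, the same argument gives the same inequality for
$x\ge x''\ge x_0$, and hence $\gamma\le\gamma_*-1/R$.
\end{proof}

\begin{lemma}
\label{lem:tauber}
For every $C_0$ there is an $R_0\ge1$ with the following property. If
$q(x')\le q(x)+C_0$ whenever $|x'-x|\le R_0$, then
$G(\{u:|\log u-x|\le R_0\})\ge\ell(x)/2$.
\end{lemma}

\begin{proof}
In the integral defining $\ell(x)$, the range $u<e^{x-R_0}$ contributes
at most $e^{1/2}\ell(x-R_0)\le e^{1/2+C_0-\gamma_*R_0}\ell(x)$. The range
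$u>e^{x+R_0}$ contributes at most
$\exp(-e^{R_0}/4)\ell(x+1)\le\exp(C_0+\alpha_*-e^{R_0}/4)\ell(x)$. Both
are below $\ell(x)/4$ for large $R_0$.
\end{proof}

We also need a bound on the joint law of $t$ and $w$, valid whether or
not $\Pi$ is finite. If $\up t=j$, then $e^{-j_i}\le r_i<e^{1-j_i}$, so
$\mu(\up t=j)\le e^{ne/2}N(e^{j_1},\dots,e^{j_n})$. Consequently, for
$j,k\in\mathbb{Z}^n$,
\begin{equation}
\label{eq:joint}
\Pi(\up t=j,\ \up w=k)\le Ce^{-\Delta(j)}\prod_iB(j_i,k_i),
\end{equation}
where, for integers $j$ and $k$,
$B(j,k)=e^{-\varphi(j)}G_k\exp(-e^{k-j-1}/2)$.

\subsection{Necessity}

We use the principle, familiar from \citet{brooks}, that a spectral gap
forces the mass of expanding neighborhoods to grow exponentially.
Suppose that the posterior is proper and \eqref{eq:poincare} holds, but
that $\alpha\le\alpha_*$ or $\gamma\ge\gamma_*$.

Let $J$ be a large integer and $R=4J^2$. Take $x$ from
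Lemma~\ref{lem:peak}, let $S$ be critical for the corresponding end, and
put $v=x1_S$. Then $\Delta(v)=0$. Since $q$ is bounded above,
\begin{equation}
\label{eq:window}
q(x')\le q(v_i)+C_0\quad\mbox{for all }i\in[n]\mbox{ and }|x'-v_i|\le R.
\end{equation}
Here $C_0$, like all constants in this subsection, is independent of $J$
and $x$. Define
\[
M_0=\prod_ie^{q(v_i)},\qquad U=\|\up w-v\|,\qquad U'=\|\up t-v\|,\qquad p_l=\Pi(U\le lJ).
\]
By Lemmas~\ref{lem:N} and~\ref{lem:tauber}, for large $J$,
\begin{equation}
\label{eq:p1}
p_1\ge ce^{-\hat\rho(v)}\prod_i\ell(v_i)=cM_0.
\end{equation}

For an upper bound, fix $i$ and $I\in\{0,J\}$. We claim that the sum of
$B(j,k)$ over integer pairs with $|j-k|\ge I$ and
$\min\{|j-v_i|,|k-v_i|\}\le R/2$ is at most $CRe^{q(v_i)-\gamma_*I}$.
For fixed $k$ within $R/2$ of $v_i$, the sum over $j$ is at most
$Ce^{q(v_i)-\gamma_*I}$ by \eqref{eq:Gbound}, \eqref{eq:kernel} and
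\eqref{eq:window}. For fixed $j$ within $R/2$ of $v_i$, the sums over
$k\le j-I$ and over $k\ge j+I$ are at most
\[
e^{1/2-\varphi(j)}\ell(j-I)\qquad\mbox{and}\qquad
\exp(-e^{I-1}/4)\,e^{-\varphi(j)}\ell(j+2),
\]
respectively. By \eqref{eq:window}, each is at most
$Ce^{q(v_i)-\gamma_*I}$. The claim follows.

Let $\mathcal{W}=\{\min(U,U')\le R/2\}$ and
$\mathcal{B}=\mathcal{W}\cap\{\|\up t-\up w\|\ge J\}$. The claim and
\eqref{eq:joint} give
\begin{equation}
\label{eq:WB}
\Pi(\mathcal{W})\le CR^nM_0,\qquad\Pi(\mathcal{B})\le CR^ne^{-\gamma_*J}M_0.
\end{equation}

Given $J$, choose $|x|$ so large that $\Pi(U'\le R/2)\le1/2$. For
$2\le l\le2J$, apply \eqref{eq:poincare} to $f=1\{U'\le lJ\}$. We have
$\Var f\ge\frac12\{p_{l-1}-\Pi(\mathcal{B})\}$. Outside $\mathcal{B}$, $f$
can differ from $1\{U\le lJ\}$ only if $(l-1)J<U\le(l+1)J$. Hence
\[
p_{l-1}-\Pi(\mathcal{B})\le2C_P\{p_{l+1}-p_{l-1}+\Pi(\mathcal{B})\}.
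\]
For large $J$, \eqref{eq:p1} and \eqref{eq:WB} give
$(1+2C_P)\Pi(\mathcal{B})\le p_1/2$, and then
$p_{l+1}\ge(1+1/(4C_P))p_{l-1}$. Iterating,
\[
c\Big(1+\frac1{4C_P}\Big)^{J-1}M_0\le p_{2J-1}\le\Pi(\mathcal{W})\le CJ^{2n}M_0.
\]
This is false for large $J$, and Theorem~\ref{thm:main} is proved. \qed

\section{Proof of Theorem~\ref{thm:poly}}
\label{sec:poly}

Let $T(R)=R^{-\kappa}(\log R)^{\kappa'}$ for $R\ge2$. We show that the
posterior tail of $\|w\|$ is of order $T$, and that $d_m(\theta)$ is of
order $T(\sqrt m)$.

\subsection{A lattice approximation and posterior propriety}

Define $\omega$ on $\mathbb{Z}$ as follows. Let $\omega(0)=1$. For $k$ of
sign $\sigma$, let $\omega(k)=(1+|k|)^{-b_\sigma}$ if that end is
logarithmic, and $\omega(k)=e^{-\epsilon_0|k|}$ if it is strict. Here
$\epsilon_0\in(0,\gamma_*)$ is small enough that $e^{q(k)}\le C\omega(k)$.
For $D>0$ and $k\in\mathbb{Z}^n$, set
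\[
P_D(k)=e^{-D\Delta(k)}\prod_i\omega(k_i).
\]
Let $\mathbb{K}$ be the set of $k\in\mathbb{Z}^n$ in which every nonzero
coordinate has the sign of a logarithmic end.

\begin{lemma}
\label{lem:sum}
Fix $D>0$. If $\kappa\le0$, then $\sum_{k\in\mathbb{K}}P_D(k)=\infty$. If
$\kappa>0$, then $\sum_{\|k\|>R}P_D(k)\asymp T(R)$, whether $k$ ranges
over $\mathbb{Z}^n$ or over $\mathbb{K}$. If, in addition, each
logarithmic end has a critical set other than $[n]$, then the
$k\in\mathbb{K}$ with $\max_ik_i-\min_ik_i\ge R$ have total weight at
least $cT(R)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Delta}, $P_D(k)=P_D(k^+)P_D(-k^-)$, where $k^\pm$ are the
positive and negative parts of $k$. It therefore suffices to study the
orthants $k\ge0$ and $k\le0$ separately. The orthant of a strict end has
an exponentially small tail.

Cover the orthant of a logarithmic end $\sigma$ by its $n!$ ordering
sectors, and write $b=b_\sigma$ and $s_i=|k_i|$. After relabeling, a
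sector is $s_1\ge\dots\ge s_n\ge s_{n+1}=0$, and on it
\[
P_D(k)=\prod_{j=1}^ne^{-c_j(s_j-s_{j+1})}(1+s_j)^{-b},\qquad c_j=D\delta_\sigma(\{1,\dots,j\})\ge0.
\]
The total weight of $\{s_1=s\}$ is $g_1(s)$, where $g_{n+1}(s)=1\{s=0\}$ and
\[
g_j(s)=(1+s)^{-b}\sum_{s'=0}^se^{-c_j(s-s')}g_{j+1}(s').
\]
If $c_i>0$ for all $i\ge j$, then $g_j$ decays exponentially. Otherwise,
let $\kappa_j$ be the minimum, and $n_j$ its multiplicity, among the
numbers
\[
b(i-j+1)-\#\{i':j\le i'\le i,\ c_{i'}=0\}\qquad(i\ge j,\ c_i=0).
\]
Then $g_j(s)\asymp s^{-1-\kappa_j}(\log s)^{n_j-1}$ as $s\to\infty$, by
downward induction on $j$. Indeed, if $c_j>0$, the convolution preserves
the order of $g_{j+1}$. If $c_j=0$, it is a partial sum. This has order
$1$ if $g_{j+1}$ is summable, $(\log s)^{n_{j+1}}$ if $\kappa_{j+1}=0$,
and $s^{-\kappa_{j+1}}(\log s)^{n_{j+1}-1}$ if $\kappa_{j+1}<0$.

Every nested sequence of critical sets occurs among the initial segments
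of some ordering, and inserting further critical sets can only lower its
values. So $\kappa$ is the least $\kappa_1$ over all sectors, and
$\kappa'+1$ is the greatest $n_1$ among sectors attaining it. Summing
$g_1$ proves the first two assertions.

For the last, take a sector attaining $\kappa$ and $\kappa'$, and let $j$
be the first index with $c_j=0$. Then $j<n$. Otherwise $\kappa=bn-1$,
whereas a critical pair $S\subsetneq[n]$ has the value $bn-2$. The points
with $s_1=\dots=s_j\ge R$ have total weight
$\sum_{s\ge R}(1+s)^{-b(j-1)}g_j(s)\asymp T(R)$. Adding $\up R$ to
$s_1,\dots,s_j$ is injective, changes these weights by a bounded factor,
and makes $s_1-s_n\ge R$.
\end{proof}

Since $\omega(k)\le C\omega(j)e^{\epsilon_0|j-k|}$ for integers $j$ and
$k$, the bounds \eqref{eq:Gbound}, \eqref{eq:kernel} and \eqref{eq:joint} give
\begin{equation}
\label{eq:joint2}
\Pi(\up t=j,\ \up w=k)\le CP_1(j)e^{-c\|j-k\|},\qquad j,k\in\mathbb{Z}^n.
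\end{equation}
Next, let $Q_k=\{z:w\in Dk+(-D/2,D/2]^n\}$. For every sufficiently large
fixed $D$,
\begin{equation}
\label{eq:cells}
\Pi(Q_k)\asymp P_D(k),\qquad k\in\mathbb{K}.
\end{equation}
By Lemma~\ref{lem:N}, this amounts to showing that the set
$\{u:\log u-Dj\in(-D/2,D/2]\}$ has $G$-measure of order
$e^{D\varphi(j)}\omega(j)$, when the integer $j$ is zero or has the sign
of a logarithmic end. The case $j=0$ and the upper bound are immediate.
The lower bound follows from Lemma~\ref{lem:tauber} at $x=Dj$, because at
a logarithmic end $q(x')\le q(x)+C_0$ for large $|x|$ and
$|x'-x|\le|x|/2$.

By \eqref{eq:joint2}, \eqref{eq:cells} and Lemma~\ref{lem:sum}, the
posterior is proper if and only if $\kappa>0$. We assume this from now
on. It implies that $b_\sigma>0$ at each logarithmic end.

\subsection{The upper bound}

We prove a weak Poincar\'e inequality \citep{rw,alpw}, using a path
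argument in the style of \citet{ds}.

\begin{proposition}
\label{prop:weak}
For all $R\ge2$ and all $f$ with $0\le f\le1$, we have
$\Var f\le CR^2\Dir(f)+CT(R)$.
\end{proposition}

\begin{proof}
Fix $D$ so large that \eqref{eq:cells} holds and that, for all
$f\in L^2(\pi)$,
\begin{equation}
\label{eq:outside}
\E\Big[F^2;\ z\notin\bigcup_{k\in\mathbb{K}}Q_k\Big]\le\tfrac12\E f^2+C\Dir(f).
\end{equation}
If one end is strict, this follows from Proposition~\ref{prop:hardy};
otherwise the event is empty. Write $P=P_D$, $\bar F_k=\E[F|Q_k]$ and
$\Dir_k=\E[V;Q_k]$. Subtract a constant from $f$ so that $\bar F_0=0$ and
$|f|\le1$. Neighboring cells have comparable mass, so
Lemma~\ref{lem:local} gives, for $k,k'\in\mathbb{K}$ with $\|k-k'\|\le1$,
\begin{equation}
\label{eq:edges}
\E[(F-\bar F_k)^2;Q_k]\le C\Dir_k,\qquad
P(k)(\bar F_k-\bar F_{k'})^2\le C(\Dir_k+\Dir_{k'}).
\end{equation}

Cover $\mathbb{K}$ by finitely many sectors, each of which fixes an
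ordering of the $n+1$ numbers $0,k_1,\dots,k_n$. Parametrize a sector by
the vector $\xi\in\mathbb{Z}_{\ge0}^n$ of successive gaps, and let
$|\xi|=\sum_j\xi_j\le2\|k\|$. Each $|k_i|$ is a sum $s_i(\xi)$ of some of
the gaps, and
\[
P(\xi)=e^{-\sum_jc_j\xi_j}\prod_i(1+s_i(\xi))^{-b_i},\qquad c_j\ge0,\quad b_i>0.
\]
In particular, $P$ is nonincreasing in each $\xi_j$.

For an integer $A\ge2$, write $\xi=A\xi'+\zeta$ with
$\xi'=\lfloor\xi/A\rfloor$. If $s_i(\xi')=0$, then $s_i(\xi)=s_i(\zeta)$.
Otherwise $1+s_i(\xi)\ge A(1+s_i(\xi'))/2$, so that
\[
\frac1{1+s_i(\xi)}\le\frac1{(1+s_i(\xi'))(1+s_i(\zeta))}\cdot\frac{2(1+|\zeta|)}A.
\]
The last factor is at most $2n$. If $\xi'\ne0$, the second case occurs
for some $i$, and hence
\[
P(\xi)\le CP(\xi')P(\zeta)\min\{1,(1+|\zeta|)/A\}^{\min_ib_i},
\]
with $C$ independent of $A$. Since $P$ is summable, dominated convergence
lets us fix $A$ such that
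\begin{equation}
\label{eq:contract}
\sum_{\xi:\lfloor\xi/A\rfloor=\xi'}P(\xi)\le\tfrac14P(\xi')\quad\mbox{for every }\xi'\ne0.
\end{equation}

Join each $\xi$ with $|\xi|\le2R$ to $\lfloor\xi/A\rfloor$ by lowering the
first coordinate in unit steps, then the second, and so on. This path has
at most $2R$ edges, each joining neighboring cells, and $P$ does not
decrease along it. A given edge lies on at most $2RA^n$ paths, because it
leaves at most $2R$ choices for the coordinate of $\xi$ being lowered and
at most $A$ for each other coordinate. The Cauchy--Schwarz inequality and
\eqref{eq:edges} now give
\[
\sum_{|\xi|\le2R}P(\xi)(\bar F_\xi-\bar F_{\lfloor\xi/A\rfloor})^2\le CR^2\Dir(f).
\]
Let $I_R=\sum_{|\xi|\le2R}P(\xi)\bar F_\xi^2$. By the last display,
\eqref{eq:contract} and $\bar F_0=0$, we have
$I_R\le\frac12I_R+CR^2\Dir(f)$.

Summing over sectors and using \eqref{eq:edges}, we find that the cells
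with $\|k\|\le R$ contribute at most $CR^2\Dir(f)$ to $\E F^2$. The other
cells contribute at most $CT(R)$. Together with \eqref{eq:outside} and
$\E f^2=\Dir(f)+\E F^2$, this proves the proposition.
\end{proof}

For $0\le f\le1$, let $v_m=\Var(K^mf)$. Positivity of $K$ gives
$v_j-v_{j+1}\ge\Dir(K^jf)$. Apply Proposition~\ref{prop:weak} to $K^jf$ and
average over $m\le j<2m$ to get
\[
v_{2m}\le CR^2m^{-1}v_m+CT(R).
\]
Take $R=\epsilon\sqrt m$, where $C\epsilon^2\le2^{-1-\kappa/2}$. For large $m$,
\[
\frac{v_{2m}}{T(\sqrt{2m})}\le\frac12\,\frac{v_m}{T(\sqrt m)}+C'.
\]
Induction along powers of two and monotonicity of $v_m$ give
$v_m\le CT(\sqrt m)$, uniformly in $f$. If $g\le M(\theta)$ is the density
of $\theta_1$ with respect to $\pi$, then
\[
d_{2m+1}(\theta)=\sup_B|\mathrm{Cov}(K^mg,K^m1_B)|\le CM(\theta)T(\sqrt m).
\]
Since $d_m(\theta)$ is nonincreasing in $m$, the upper bound follows.

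\subsection{The lower bound}

Let $\Gamma(w)=\|w\|$ and $\psi(w)=\min\{1,(\Gamma(w)/R-1)^+\}$. On
$\{\up t=j,\up w=k\}$, we have $|\psi(w)-\psi(t)|\le(1+\|j-k\|)/R$, and the
difference vanishes unless $\max(\|j\|,\|k\|)\ge R-1$. Splitting at
$\|j\|=R/2$ and using \eqref{eq:joint2} gives, for large $R$,
\begin{equation}
\label{eq:test}
\E(\psi(w)-\psi(t))^2\le CR^{-2}\sum_{\|j\|>R/2}P_1(j)+Ce^{-cR}\le CR^{-2}T(R).
\end{equation}
By \eqref{eq:cells} and Lemma~\ref{lem:sum}, we also have
$\Pi(\psi(w)=1)\ge cT(R)$.

Let $w^{(m)}$ be the logarithm of the latent vector drawn from $\theta_m$.
These vectors form a reversible chain with a positive operator $K'$, and
$\langle\psi,(I-K')\psi\rangle=\E\,\Var(\psi(w)|\theta)$ is at most the
left side of \eqref{eq:test}. Since $I-(K')^m\le m(I-K')$, in stationarity
\[
\E\big(\psi(w^{(m)})-\psi(w^{(0)})\big)^2\le CmR^{-2}T(R).
\]

Now start from $\theta\in\X_0$. By step 1 of the algorithm and
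\eqref{eq:Gbound}, $\Pr(\|w^{(0)}\|>R)\le C_\theta e^{-cR}$. The density
bound \eqref{eq:density} then gives
\[
\Pr\big(\psi(w^{(m)})=1\big)\le C_\theta e^{-cR}+CM(\theta)mR^{-2}T(R).
\]
Take $R=A_\theta\sqrt m$ with $A_\theta$ a large constant. For large $m$,
the right side is at most half of $\Pi(\psi(w)=1)$. Since $w^{(m)}$ is
obtained from $\theta_m$ by a Markov kernel,
$d_m(\theta)\ge\frac12\Pi(\psi(w)=1)\ge c_\theta T(\sqrt m)$. This proves
Theorem~\ref{thm:poly}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:haar}]
By homogeneity of $N$, the extra step draws from the conditional law under
$\pi(dz)$ of $z$ given its direction. It is thus well defined almost
surely when the posterior is proper. It acts on $L^2$ as the orthogonal
projection $\mathcal{P}$ onto scale-invariant functions \citep[see
also][]{hm}. The Haar PX-DA operator is therefore self-adjoint and
positive, with Dirichlet form $\E f^2-\E(\mathcal{P}F)^2\ge\Dir(f)$. The
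extra step also preserves the density bound $M(\theta)$. Both upper bounds
follow as before.

For the lower bound, take $\Gamma(w)=(\max_iw_i-\min_iw_i)/2$. This is
$1$-Lipschitz and at most $\|w\|$, so \eqref{eq:test} still holds. The last
part of Lemma~\ref{lem:sum} gives $\Pi(\psi(w)=1)\ge cT(R)$. Now
$\mathcal{P}\psi=\psi$, so the stationary autocovariances of $\psi$ are
those of the positive operator $\mathcal{P}K'\mathcal{P}$, and
$\langle\psi,(I-\mathcal{P}K'\mathcal{P})\psi\rangle=\langle\psi,(I-K')\psi\rangle$.
The rest of the argument is unchanged.
\end{proof}

\section{Examples and data in general position}
\label{sec:ex}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Here $\eta=n-p\ge d$ and $\rho_0=nd/2$. Let $k=|S|-\rk X_S$, which is at
most $n-p$. By \eqref{eq:generic},
\[
2\rho(S)=d\rk X_S+(n-p)\min(k,d)\ge d\rk X_S+dk=d|S|.
\]
Hence $\rho^*(S)\le d|S|/2\le\rho(S)$, with equality at $S=[n]$, and
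$\alpha_*=\gamma_*=d/2$.

The density $f_H(x)\propto e^{dx/2}L(e^x)$ is positive and continuous. The
inequality $\alpha>d/2$ means that $f_H(x+s)\le Ce^{-cs}f_H(x)$ for all
$x,s\ge0$. Integration over $s$ then gives $1-F_H\le Cf_H$ on $[0,\infty)$.
Conversely, the latter bound implies
$1-F_H(x+s)\le e^{-s/C}(1-F_H(x))\le Ce^{-s/C}f_H(x)$. Since $L$ decreases,
$f_H(x)\le e^{d/2}f_H(x')$ for $x'\in[x-1,x]$, and so
$f_H(x)\le e^{d/2}\{F_H(x)-F_H(x-1)\}$. These facts give back the
exponential bound on $f_H$. In the same way, $\gamma<d/2$ is equivalent to
$F_H\le Cf_H$ on $(-\infty,0]$.
\end{proof}

We next compute the indices for standard mixing densities. Following
\citet{hjkq}, $h$ is \textit{faster than polynomial} near the origin if it
is positive there and, for each $c_0>0$, $h(u)/u^{c_0}$ increases on some
interval $(0,u_0]$.

\begin{lemma}
\label{lem:indices}
\begin{enumerate}
\item[(a)] If $h$ is zero or faster than polynomial near the origin, then
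$\alpha=\infty$. If $h(u)\asymp u^{c_0}$ as $u\to0$, then $\alpha=c_0+1+d/2$.
\item[(b)] Under $\mathcal{M}$, $\gamma=0$. If $h(u)\asymp u^{-1-\zeta}$ as
$u\to\infty$, then $\gamma=\max(d/2-\zeta,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H((0,u_0))=0$, then $L(s')\le e^{-(s'-s)u_0/2}L(s)$ for $s'\ge s$, so
$\alpha=\infty$. In the faster than polynomial case, fix $c_0$ and let $g$
equal $h(u)/u^{c_0}$ on $(0,u_0]$ and $g(u_0)$ thereafter. Put
$\tilde L(s)=\int u^{c_0+d/2}e^{-su/2}g(u)\,du$. The substitution $v=su$
shows that $s^{c_0+1+d/2}\tilde L(s)$ is nonincreasing. Also
$L\asymp\tilde L$ on $[1,\infty)$, since the range $u>u_0$ contributes
$O(e^{-su_0/2})$ to both, and the range $u\le u_0$ contributes at least
$ce^{-su_0/2}$. Thus $\alpha\ge c_0+1+d/2$ for every $c_0$.

The same substitution gives $L(s)\asymp s^{-c_0-1-d/2}$ at infinity when
$h(u)\asymp u^{c_0}$. When $h(u)\asymp u^{-1-\zeta}$, it shows that $L(s)$
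has order $s^{\zeta-d/2}$, $\log(1/s)$ or $1$ at zero, according as $\zeta$
is less than, equal to or greater than $d/2$. Under $\mathcal{M}$,
$L\asymp1$ on $(0,1]$.
\end{proof}

Adding one index to $S$ raises $\rho(S)$ by $0$, $d/2$ or $\eta/2$, so
$\alpha_*\le\max(d,\eta)/2$. The hypotheses of \citet[Theorem 1]{hjkq} give
$\gamma=0$ and $\alpha>(\eta+d)/2+1$. Their theorem is therefore a special
case of Theorem~\ref{thm:main}.

In the setting of Corollary~\ref{cor:generic}, the criterion holds whenever
$c_0>-1$ and $\zeta>0$, and these inequalities are forced by integrability
of $h$. The chain is thus geometrically ergodic for all gamma, beta, $F$,
Weibull, shifted Pareto, inverted gamma, Fr\'echet, log-normal and
generalized inverse Gaussian mixing densities. Horseshoe errors correspond
to $F(1,1)$.

For arbitrary data and priors, an inverted gamma mixing density with shape
$\zeta$ (variance gamma errors) gives a geometrically ergodic chain exactly
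when $\zeta>d/2-\gamma_*$. Otherwise the posterior is improper, by
Lemma~\ref{lem:peak} if $\zeta<d/2-\gamma_*$, and by Theorem~\ref{thm:poly}
with $b_+=0$ in the case of equality. Multivariate Laplace errors have
$\zeta=1$, so for $d=2$ the chain is geometrically ergodic for every data
set and prior that meet our standing assumptions.

Ties move both thresholds. Take $p=d=a=1$ and $x_i=1$, and let $k<n$ be the
largest multiplicity among the responses. For nonempty $S$, $\rho(S)$ is
$1/2$ if the responses in $S$ coincide and $n/2$ otherwise. Hence
\[
\alpha_*=\frac{n-1}{2(n-k)},\qquad\gamma_*=\frac1{2k}.
\]
The exact condition is $\zeta>(k-1)/(2k)$ for variance gamma errors, and
$\nu>(k-1)/(n-k)$ for Student's $t$ errors with $\nu$ degrees of freedom.

Finally, we verify the two rates quoted after Theorem~\ref{thm:poly}. Let
$a=(d+1)/2$ and $n>p+d$, and assume general position, meaning that
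\eqref{eq:generic} holds and any $p$ rows of $X$ are independent. Then
$\rho(S)=d|S|/2$ exactly when $|S|\le p$ or $S=[n]$. If
$h(u)\asymp u^{-1}|\log u|^{-b}$ at one end, with $b>1$, the substitution
$v=su$ shows that this end is logarithmic with exponent $b$. Suppose that
the other end is strict.

At the lower end, the critical sets are those with $|S|\ge n-p$. A maximal
sequence has the values $b(n-p+i-1)-i$, so $\kappa=b(n-p)-1$ and
$\kappa'=0$. At the upper end, a maximal sequence has the values $(b-1)i$
for $i\le p$, followed by $bn-p-1$, so $\kappa=b-1$ and $\kappa'=0$. By
Corollary~\ref{cor:haar}, the Haar PX-DA chain has the same order of
convergence as the DA chain in both cases.

\section*{Appendix: Starting values with a zero residual}

We complete the proof of Lemma~\ref{lem:gap}. The set $\X\setminus\X_0$ is
empty unless $\mathcal{M}$ holds. So assume $\mathcal{M}$ and $\lambda<1$,
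and rescale $G$ and $\mu$ so that $G$ is a probability measure.

Let $W(\theta)=\prod_iL(r_i)^{-1/2}$. Since
$L(r_i)\ge e^{-r_iz_i/2}G((0,z_i])$, Lemma~\ref{lem:N} gives
$\E[W|z]\le2^{\rho_0}\prod_iG((0,z_i])^{-1/2}$. Given $\theta$, the $z_i$
are independent and $\Pr\{G((0,z_i])\le x\}\le x/L(r_i)$. The conditional
mean of $G((0,z_i])^{-1/2}$ is therefore at most $2L(r_i)^{-1/2}$. Hence
$KW\le C_0W$ on $\X$, with $C_0=2^{\rho_0+n}$.

Given any $\theta$, each $z_i$ is stochastically no larger than a draw from
$G$. We can thus choose $A$ with
$\Pr(\|z\|>A\mid\theta)\le\epsilon:=1/(4C_0)$ for all $\theta\in\X$. Let
$\sigma$ be the first $j\ge0$ such that the latent vector drawn from
$\theta_j$ has $\|z\|\le A$. For the chain started at $\theta$, we have
$\Pr(\sigma\ge j)\le\epsilon^j$, and the Cauchy--Schwarz inequality gives
\[
\E\big[W(\theta_j)^{1/2};\ \sigma\ge j\big]\le2^{-j}W(\theta)^{1/2}.
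\]

By \eqref{eq:density}, the restriction of $\pi(dz|\theta_j)$ to
$\{\|z\|\le A\}$ has density at most $CW(\theta_j)^2$ with respect to
$\pi(dz)$. Run this subprobability measure forward to time $m>j$. Its total
variation distance from the multiple of $\pi$ with the same mass is at most
\[
\min\{1,\ CW(\theta_j)^2\lambda^{m-j-1}\}\le CW(\theta_j)^{1/2}\lambda^{(m-j-1)/4}.
\]
Decomposing according to the value of $\sigma$, we obtain
\[
d_m(\theta)\le\epsilon^m+CW(\theta)^{1/2}\sum_{j=0}^{m-1}2^{-j}\lambda^{(m-j-1)/4}.
\]
This decays geometrically, at a rate that does not depend on $\theta\in\X$. \qed

\end{document}
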